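# Short proofs that triangle-trees and small apex graphs are common

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzesik, Lee, Lidický and Volec proved that every triangle-tree is common. We give a half-page proof that uses only counting and the inequality of arithmetic and geometric means. One further paragraph gives their theorem on pendant trees. We also prove by hand their computer-assisted theorem that adding apex vertices to a connected bipartite graph on at most five vertices gives a common graph.

## 1. Introduction

A graph $H$ is *common* if every 2-edge-colouring of $K_n$ contains at least $(2^{1-e(H)}-o(1))n^{v(H)}$ labelled monochromatic copies of $H$. A *triangle-tree* is built from a triangle by repeatedly gluing on a new triangle along one vertex or one edge. The graph $F^{+a}$ is obtained from $F$ by adding $a$ pairwise non-adjacent *apex* vertices, each joined to all of $F$.

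Grzesik, Lee, Lidický and Volec [5, Theorems 1.1, 1.2 and 1.4] proved the following. The first result answers a question of Jagger, Šťovíček and Thomason [6].

**Theorem 1.** *Every triangle-tree is common.*

**Theorem 2.** *Let $H$ be a triangle-tree and $T$ a tree with $e(T)\le 2e(H)-3v(H)+3$. Identifying any vertex of $T$ with any vertex of $H$ gives a common graph.*

**Theorem 3.** *If $F$ is a connected bipartite graph on at most five vertices, then $F^{+a}$ is common for every $a\ge1$.*

### Previous proofs

Sidorenko [12] proved Theorem 1 when all gluings are along vertices or all are along edges; see also [6]. The general proof in [5] works with graphons and has two stages. First, each colour is treated separately, using Lee's inequality for tree decompositions, which rests on an entropy theorem for Markov trees [10]. Then the two colours are combined by Hölder's inequality and convexity. Theorem 2 needs a further entropy calculation. Behague, Morrison and Noel [2] and Lee and Noel [9] obtain further common graphs by extending this two-stage scheme.

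The proof of Theorem 3 in [5] relies on computer-generated flag algebra certificates for ten base graphs. Seven of these are trees. For all trees $F$, Kráľ, Krnc and Lamaison [8] proved that $F^{+a}$ is common when $a\le5$, and Chen [3] recently gave an entropy proof for every $a$. For the three bases containing a cycle, the only computer-free cases I know of are $a=1$ [12] and the octahedron $C_4^{+2}$ [5].

### What is new

- **Theorems 1 and 2.** We sample from the monochromatic triangles of both colours at once. The two estimates we need then come from counting: there are $n^2$ ordered pairs of vertices and $2n$ colour–vertex pairs. The proof needs no one-colour inequality and no step combining the colours. It uses no graphons, tree decompositions or entropy lemmas.
- **Theorem 3.** We weight monochromatic diamonds by inverse degrees. One elementary lemma about these weights handles all three bases containing a cycle, for every $a$, without a computer.

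Counting through a random homomorphism with prescribed marginals is a standard idea [7, 10, 11], also used in [5]. The formulation with geometric means follows Alon, Hoory and Linial [1]. Our treatment of tree bases in Section 3 is a condensed variant of Chen's argument. The idea of comparing diamonds with 4-cycles comes from the octahedron proof in [5]. None of the results of these papers is assumed below.

### Notation

Fix a colouring of the complete graph on a set $V$ of size $n$, and colour the loops arbitrarily. We regard the colouring as a symmetric function $U:V^2\to\{-1,1\}$.

Let $N(H)$ be the number of maps $V(H)\to V$ under which all edges of $H$ receive the same colour. Only $O(n^{v(H)-1})$ maps are non-injective, so $H$ is common provided that we always have
$$N(H)\ge 2^{1-e(H)}n^{v(H)}. \tag{1}$$
Put
$$u(x)=\frac1n\sum_yU(x,y),\qquad p=\frac1n\sum_xu(x)^2 .$$
All logarithms are natural.

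## 2. Triangle-trees

For a positive random variable $\xi$ with finite range, let $G(\xi)=\exp\mathbb E\log\xi$ be its geometric mean. It depends only on the distribution of $\xi$. It respects products and quotients, whether or not the factors are independent. By the AM–GM inequality,
$$1/\mathbb E[1/\xi]\le G(\xi)\le\mathbb E\,\xi .$$

**Proof of Theorem 1.** Let $\mathcal T\subseteq V^3$ be the set of monochromatic triples and let $\tau=|\mathcal T|$. The indicator of $\mathcal T$ is
$$\tfrac14\big(1+U(x,y)U(x,z)+U(y,x)U(y,z)+U(z,x)U(z,y)\big).$$
Summing gives Goodman's formula [4]:
$$\tau=\tfrac14(1+3p)n^3\ge \tfrac14n^3. \tag{2}$$

Let $(X,Y,Z)$ be uniform in $\mathcal T$, and let $c$ be its colour. Let $\tau_1$ be the number of triples in $\mathcal T$ of colour $c$ that begin with $X$. Let $\tau_2$ be the number that begin with $X,Y$.

The pair $(c,X)$ takes at most $2n$ values, and each has probability $\tau_1/\tau$ for the corresponding $\tau_1$. Hence $\mathbb E[1/\tau_1]\le 2n/\tau$. Likewise $\mathbb E[1/\tau_2]\le n^2/\tau$. Therefore
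$$G(\tau_1)\ge n^2/8,\qquad G(\tau_2)\ge n/4. \tag{3}$$

Suppose that $H$ is built with $r$ vertex gluings and $k$ edge gluings. Then $v(H)=3+2r+k$ and $e(H)=3+3r+2k$. Map the first triangle to a uniform member of $\mathcal T$, of colour $c$. Map each later triangle to a uniform member of $\mathcal T$ of colour $c$ that extends the vertex or edge already mapped.

By induction, the image of every triangle is uniform in $\mathcal T$. Indeed, the shared vertex or edge lies in an earlier triangle, and $\mathcal T$ is invariant under permuting coordinates. So its image, together with $c$, is distributed as $(c,X)$ or $(c,X,Y)$, and we complete it with the correct conditional distribution.

Let $P$ be the product of the numbers of choices met in this process. It consists of the factor $\tau$, then $r$ factors distributed as $\tau_1$ and $k$ factors distributed as $\tau_2$. Each possible outcome has probability $1/P$, so $\mathbb EP$ is the number of possible outcomes. Thus
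$$N(H)\ge\mathbb EP\ge G(P)=\tau\,G(\tau_1)^rG(\tau_2)^k\ge\frac{n^3}{4}\Big(\frac{n^2}{8}\Big)^r\Big(\frac n4\Big)^k=2^{1-e(H)}n^{v(H)}.\qquad\blacksquare$$

**Proof of Theorem 2.** The hypothesis says that $t:=e(T)\le k$. Continue the process outwards along $T$. To map a child of a vertex with image $x$, choose a uniform triple $(x,y,z)\in\mathcal T$ of colour $c$ and keep only $y$. Then $(c,x,y)$ is distributed as $(c,X,Y)$. In particular $(c,y)$ is distributed as $(c,X)$, so we can iterate.

The conditional probability of choosing $y$ is $\tau_2/\tau_1$, evaluated at $(c,x,y)$. If $P$ again denotes the reciprocal of the probability of the outcome, then the number of outcomes is
$$\mathbb EP\ge G(P)=\tau\,G(\tau_1)^{r+t}G(\tau_2)^{k-t}\ge 2^{1-e(H)}n^{v(H)}(n/2)^t,$$
by (2), (3) and $k-t\ge0$. This is (1) for the glued graph. $\blacksquare$

## 3. Apex vertices

The rest of the paper proves Theorem 3. We write $\mathbb H$ for Shannon entropy and $I$ for mutual information. We use the chain rule, the fact that conditioning does not increase entropy, and *Gibbs' inequality*: for a positive weight $\omega$ on a finite set containing the range of $\xi$,
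$$\mathbb H(\xi)\le\log\sum_j\omega(j)-\mathbb E\log\omega(\xi).$$
Equality holds when the distribution of $\xi$ is proportional to $\omega$.

Let $d_c(y)$ and $d_c(y,z)$ denote degree and codegree in colour $c$, loops included.

Write a random monochromatic map of $F^{+1}$ as $(c,\phi,z)$, where $c$ is its colour, $\phi$ is its restriction to $F$, and $z$ is the image of the apex. Call it *good for $F$* if
$$\mathbb H(c,\phi,z)\ge\log\frac{n^{v(F)+1}}{2^{e(F)+v(F)-1}},\qquad \mathbb H(z\mid c,\phi)\ge\log\frac{n}{2^{v(F)}} .$$

It suffices to find a good map. Indeed, taking $a$ conditionally independent copies of $z$ given $(c,\phi)$ shows that
$$\log N(F^{+a})\ge\mathbb H(c,\phi,z)+(a-1)\,\mathbb H(z\mid c,\phi),$$
which gives (1) for $F^{+a}$.

**Lemma 4.** *Add to $F$ a vertex with neighbourhood $S$. Extend a random monochromatic map $(c,\phi,z)$ by sampling the image $w$ of this vertex using only $(c,\phi_S,z)$, where $\phi_S$ is the restriction of $\phi$ to $S$. Then the total entropy increases by $\mathbb H(w\mid c,\phi_S,z)$, and the conditional entropy of $z$ decreases by at most $I(w;z\mid c,\phi_S)$. In particular, a monochromatic extension of a good map is good if*
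$$\mathbb H(w\mid c,\phi_S,z)\ge\log\frac n{2^{|S|+1}},\qquad I(w;z\mid c,\phi_S)\le\log2. \tag{4}$$

*Proof.* The increase is $\mathbb H(w\mid c,\phi,z)=\mathbb H(w\mid c,\phi_S,z)$. The decrease is
$$I(w;z\mid c,\phi)=\mathbb H(w\mid c,\phi)-\mathbb H(w\mid c,\phi,z)\le\mathbb H(w\mid c,\phi_S)-\mathbb H(w\mid c,\phi_S,z).\qquad\blacksquare$$

A connected bipartite graph on at most five vertices is a tree, $K_{2,2}$, $K_{2,3}$, or $K_{2,2}$ with a pendant edge. We treat these in turn.

### Trees

A uniform pair in $V^2$ is good for $K_1$. By (2) and (3), the triple $(X,Y,Z)$ of Section 2 is good for $K_2$.

Now add leaves one at a time. If the parent has image $x$, choose $w$ uniformly among the common neighbours of $x$ and $z$ in colour $c$. As before, $(x,w,z)$ is uniform in $\mathcal T$. The first condition in (4) is $\mathbb E\log\tau_2\ge\log(n/4)$, which holds by (3). For the second, Jensen's inequality gives
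$$I(Y;Z\mid c,X)\le\mathbb E\log\frac{d_c(X)^2}{\tau_1}\le\log\frac{\sum_{c,x}d_c(x)^2}{\tau}=\log\frac{2(1+p)}{1+3p}\le\log 2 .$$
So every tree has a good map.

### The graphs $K_{2,2}$ and $K_{2,3}$

Define
$$Q_c(y,z)=\frac{4\,d_c(y,z)^2}{d_c(y)d_c(z)}\in[0,4],$$
with value $0$ if the denominator vanishes. Let $\langle\cdot\rangle$ denote the average over all $(y,z)\in V^2$, **taking $c=U(y,z)$**. Put
$$B=\langle Q_c\rangle,\qquad B^*=\langle Q_{-c}\rangle .$$
The following lemma is proved in Section 4.

**Lemma 5.** *We have*

1. $B\ge1$;
2. $B^*\le2B-1$;
3. $\big\langle Q_c\log(2d_c(y)/n)\big\rangle\ge1-B$.

A *diamond* is a tuple $(c,x,x',y,z)$ in which the pairs $yz$, $xy$, $xz$, $x'y$, $x'z$ all have colour $c$. Choose a diamond with probability proportional to $1/(d_c(y)d_c(z))$. The total weight is $Bn^2/4$, and the distribution is symmetric in $y$ and $z$.

The pair $(y,z)$ has probability $Q_c(y,z)/(Bn^2)$. So Lemma 5(3) gives
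$$\ell:=\mathbb E\log d_c(y)\ge\log\frac n2+\frac1B-1\ge\log\frac n{2B}. \tag{5}$$

Write $O=(c,x,x')$, and let $y'$ be a conditionally independent copy of $y$ given $O$. Three applications of Gibbs' inequality give
$$\mathbb H(O,y,z)=\log(Bn^2/4)+2\ell, \tag{6}$$
$$\mathbb H(O,y)\le\log(2n)+2\ell, \tag{7}$$
$$\mathbb H(O,y,y')\le\log\big((B+B^*)n^2/4\big)+2\ell. \tag{8}$$
Here (6) is the equality case. For (7), give each monochromatic walk $xyx'$ the weight $1/d_c(y)^2$. For (8), give each monochromatic closed walk $xyx'y'$ the weight $1/(d_c(y)d_c(y'))$.

The term $2\ell$ cancels when we subtract. By symmetry in $y$ and $z$,
$$\mathbb H(y\mid O,z)=\mathbb H(z\mid O,y)\ge\log(Bn/8),$$
$$I(y;z\mid O)=\mathbb H(O,y,y')-\mathbb H(O,y,z)\le\log(3-1/B)\le\log(2\sqrt B).$$
The last line uses Lemma 5(2) and then $\sqrt B+\sqrt B+1/B\ge3$.

Take $s$ conditionally independent copies $y_1=y,y_2,\dots,y_s$ of $y$ given $(O,z)$, and put $\phi=(x,x',y_1,\dots,y_s)$. Then $(c,\phi,z)$ is a monochromatic map of $K_{2,s}^{+1}$. Start from the diamond and apply Lemma 4 to each of $y_2,\dots,y_s$. Using (5) and (6), we get
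$$\mathbb H(c,\phi,z)\ge\log\frac{n^4}{16B}+(s-1)\log\frac{Bn}8=\log\frac{B^{s-2}\,n^{s+3}}{2^{3s+1}},$$
$$\mathbb H(z\mid c,\phi)\ge\log\frac{Bn}8-(s-1)\log(2\sqrt B)=\log\frac{B^{(3-s)/2}\,n}{2^{s+2}}.$$
Since $B\ge1$, this map is good for $s=2$ and for $s=3$.

### The graph $K_{2,2}$ with a pendant edge

Extend the map for $s=2$ by attaching a leaf at $y$. Choose its image $w$ uniformly among the common neighbours of $y$ and $z$ in colour $c$. Given $(c,y,z)$, the vertices $x$ and $x'$ are independent and have this same distribution. So $h:=\mathbb H(w\mid c,y,z)$ satisfies, by (6),
$$2h=\log(Bn^2/4)+2\ell-\mathbb H(c,y,z).$$

The bound $\mathbb H(c,y,z)\le\log(2n)+\ell$, together with (5), gives $h\ge\log(n/4)$. The bound $\mathbb H(c,y,z)\le2\log n$, together with $B\ge1$, gives $h\ge\ell-\log2$. Hence $I(w;z\mid c,y)\le\ell-h\le\log2$.

Both conditions in (4) hold. This proves Theorem 3, subject to Lemma 5.

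## 4. Proof of Lemma 5

Let $m=\frac1n\sum_yu(y)$, so that $m^2\le p$. For a pair $(y,z)$ of colour $c$, put
$$\alpha=c\,u(y),\qquad\beta=c\,u(z),\qquad g=(1+\alpha)(1+\beta),\qquad g^*=(1-\alpha)(1-\beta).$$
Then $2d_{\pm c}(y)/n=1\pm\alpha$, similarly for $z$, and $g>0$. Splitting the vertices $z$ according to the colour of $yz$ gives, for any function $f$,
$$\langle f(\alpha)\rangle=\frac1{2n}\sum_y\sum_{\sigma=\pm1}\big(1+\sigma u(y)\big)f\big(\sigma u(y)\big), \tag{9}$$
where terms of weight zero are omitted. In particular $\langle\alpha\rangle=\langle\beta\rangle=p$. Also $\langle\alpha\beta\rangle=m^2$, so
$$\langle g\rangle=1+2p+m^2,\qquad\langle g^*\rangle=1-2p+m^2.$$

Let
$$\gamma=\frac1n\sum_xU(x,y)U(x,z)-u(y)u(z)$$
be the covariance of $U(\cdot,y)$ and $U(\cdot,z)$. Then $\langle\gamma\rangle=p-m^2$. The two variances are $1-\alpha^2$ and $1-\beta^2$. So Cauchy–Schwarz gives $\gamma=\theta\sqrt{gg^*}$ with $|\theta|\le1$, where we take $\theta=0$ if $g^*=0$.

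The codegrees satisfy $4d_c(y,z)/n=g+\gamma$ and $4d_{-c}(y,z)/n=g^*+\gamma$. Therefore
$$\sqrt{Q_c}=\sqrt g+\theta\sqrt{g^*},\qquad\sqrt{Q_{-c}}=\sqrt{g^*}+\theta\sqrt g. \tag{10}$$
Squaring and averaging gives
$$B=1+4p-m^2+\langle\theta^2g^*\rangle,\qquad B^*=1-m^2+\langle\theta^2g\rangle. \tag{11}$$

**Part 1.** Since $m^2\le p$,
$$B-1\ge3p+\langle\theta^2g^*\rangle\ge0. \tag{12}$$

**Part 2.** Write $t_+=\max(t,0)$. By (11),
$$2B-1-B^*\ge7p-\langle(g-2g^*)_+\rangle .$$
The expression $g-2g^*=3\alpha+3\beta-\alpha\beta-1$ is increasing in each variable on $[-1,1]^2$, so it is at most $3\alpha_++3\beta_+-1$. Hence
$$(g-2g^*)_+\le f(\alpha)+f(\beta),\qquad\text{where } f(t)=(3t-\tfrac12)_+ .$$
For $t\le0$ we have $f(t)=0$. For $t\ge0$ we have $(1+t)f(t)\le7t^2$, because
$$7t^2-(1+t)(3t-\tfrac12)=(2t-\tfrac58)^2+\tfrac7{64}.$$
So (9) gives $\langle f(\alpha)\rangle=\langle f(\beta)\rangle\le7p/2$, and $2B-1-B^*\ge0$.

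**Part 3.** Put $\lambda=\frac12\log g$. By symmetry in $y$ and $z$, the average to be bounded equals $\langle Q_c\lambda\rangle$.

Both $Q_c$ and $g$ are at most $4$, so (10) gives $|Q_c-g|\le4|\theta|\sqrt{g^*}$. Using $g\log g\ge g-1$ and AM–GM,
$$Q_c\lambda\ \ge\ g\lambda-4|\theta|\sqrt{g^*}\,|\lambda|\ \ge\ \tfrac12(g-1)-\theta^2g^*-4\lambda^2 .$$
For $t>-1$ we have $(1+t)\log^2(1+t)\le t^2$; on writing $1+t=e^{2q}$, this is $|q|\le|\sinh q|$. Convexity of the square and (9) therefore give
$$\langle\lambda^2\rangle\le\langle\log^2(1+\alpha)\rangle\le p.$$
Since $\frac12\langle g-1\rangle\ge p$, we conclude from (12) that
$$\langle Q_c\lambda\rangle\ge p-\langle\theta^2g^*\rangle-4p\ge1-B.\qquad\blacksquare$$
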